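\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{bbm}
\usepackage{tikz-cd}

\newcommand{\modA}{\textnormal{mod}\,A}
\newcommand{\Hom}{\textnormal{Hom}_A}
\newcommand{\End}{\textnormal{End}}
\newcommand{\im}{\textnormal{Im}\,}
\newcommand{\Ab}{\textnormal{Ab}}
\newcommand{\KG}{\textnormal{KG}}
\newcommand{\TD}{\textnormal{TD}}
\newcommand{\Sub}{\textnormal{Sub}}
\newcommand{\op}{\textnormal{op}}
\newcommand{\id}{\mathbbm{1}_A}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{The Torsion Dimension Equals the Krull-Gabriel Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

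\begin{abstract}
Schlegel defined the torsion dimension of an Artin algebra by means of functorially finite ideal torsion pairs and proved that it agrees with the Krull-Gabriel dimension when the algebra is hereditary. We give a short proof that the two dimensions agree for every Artin algebra. It rests on one elementary lemma about objects of an abelian category on which the algebra acts. We also give direct proofs of Schlegel's two characterizations of functorially finite ideal torsion pairs.
\end{abstract}

\maketitle

\section*{Introduction}

Ideal torsion pairs arise from torsion pairs when classes of modules are replaced by ideals of morphisms \cite{Schlegel,Zhu}. Let $A$ be an Artin algebra. Two ideals $\cI,\cJ$ of the category $\modA$ of finitely generated left $A$-modules form an \emph{ideal torsion pair} $(\cI,\cJ)$ if $\psi\varphi=0$ whenever $\varphi\in\cI$ and $\psi\in\cJ$ are composable, and each module $M$ is the middle term of an exact sequence
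\begin{align*}
0\longrightarrow M'\xrightarrow{\ \varphi\ } M\xrightarrow{\ \psi\ } M''\longrightarrow 0 \tag{$\ast$}
\end{align*}
with $\varphi\in\cI$ and $\psi\in\cJ$. One calls $\cI$ a \emph{torsion ideal}. The rule $tM=\im\varphi$ gives a subfunctor $t$ of the identity functor which determines the pair. Schlegel \cite{Schlegel} characterized the functorially finite pairs, used them to define the torsion dimension $\TD(A)$, and computed this dimension for hereditary algebras. This paper has two purposes:
\begin{itemize}
\item We prove his two characterizations directly from the definitions (Sections 2 and 3).
\item We replace his computation by a shorter argument, which identifies $\TD(A)$ with the Krull-Gabriel dimension $\KG(A)$ for all $A$ (Section 4). This is the main result.
\end{itemize}

The characterizations are \cite[Theorems A and B]{Schlegel}. The first extends a theorem of Smal{\o} \cite{Smalo}, and we deduce it from a single pullback and its dual.

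\medskip\noindent
\textbf{Theorem A} (Theorem \ref{ff}). \textit{For an ideal torsion pair $(\cI,\cJ)$ with functor $t$, the following are equivalent: $\cI$ is functorially finite; $t$ is finitely presented; $\cJ$ is functorially finite.}

\medskip\noindent
\textbf{Theorem B} (Theorem \ref{det}). \textit{A torsion ideal is functorially finite if and only if it is left $C$-determined for some $C\in\modA$. For fixed $C$, the left $C$-determined torsion ideals are in bijection with the $\End_A(C)$-invariant submodules of $C$.}

\medskip
The pairs satisfying the conditions of Theorem A form a modular lattice, and $\TD(A)$ is its m-dimension. In \cite[Section 6]{Schlegel} it is shown that $\TD(A)\leq\KG(A)$, with equality for commutative and for hereditary algebras. For general $A$, the two dimensions are shown there to differ by at most one, assuming an ordinal version of a conjecture of Schr\"oer. We prove equality without any assumption.

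\medskip\noindent
\textbf{Theorem C} (Theorem \ref{main}). \textit{Every Artin algebra $A$ satisfies $\TD(A)=\KG(A)$.}

\medskip
The hereditary case is \cite[Theorem 6.10]{Schlegel}. Inserting the classical values of $\KG(A)$, due to Auslander \cite{AuslanderFunctorial} and Geigle \cite{Geigle}, gives its numerical form \cite[Theorem D]{Schlegel}.

\medskip\noindent
\textbf{Corollary D} (Corollary \ref{hered}). \textit{The torsion dimension of a hereditary Artin algebra is $0$, $2$ or $\infty$, according as the algebra is representation finite, tame or wild.}

\medskip
The proof in \cite{Schlegel} treats the representation types separately. In the tame case it takes a torsion class generated by a tube, builds a chain of functorially finite torsion ideals by iterated extensions, and refines this chain using simple functors. In the wild case it uses transfinite powers of the radical of $\modA$. None of this is needed here. We observe that $A$ acts on the forgetful functor $U$, and that $\KG(A)$ is computed from all finitely presented subfunctors of $U$, while $\TD(A)$ is computed from those stable under the action. Both dimensions are obtained by repeatedly collapsing intervals of finite length. So it suffices to know that finiteness of length can be tested on stable subobjects, which is Lemma \ref{length}.

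For modules over a finite normalizing ring extension, the analogue of that lemma is a theorem of Formanek and Jategaonkar \cite{FJ}. The transfer of Krull and Gabriel dimension along such extensions was studied in \cite{Lemonnier,FLP}. These results are the model for our approach. The proofs of Theorems A, B and C use only the standard facts recalled in Section 1, and no result of \cite{Schlegel} is assumed.

\section{Preliminaries}

Throughout, $k$ is a commutative artinian ring and $A$ is a $k$-algebra that is finitely generated as a $k$-module. Modules are finitely generated. We write $D$ for the usual duality on $k$-modules, which exchanges left and right $A$-modules, and put $Q=D(A_A)\in\modA$. There is a natural isomorphism
\begin{equation}\label{Q}
\Hom(M,Q)\cong DM .
\end{equation}

\subsection*{Ideals and approximations}
An \emph{ideal} $\cI$ of $\modA$ is a family of subgroups $\cI(M,N)\subseteq\Hom(M,N)$ closed under composition with arbitrary morphisms on either side. These subgroups are then $k$-submodules. A \emph{left $\cI$-approximation} of $M$ is a morphism in $\cI$ with source $M$ through which all morphisms in $\cI$ with source $M$ factor. \emph{Right $\cI$-approximations} are defined dually. The ideal is \emph{functorially finite} if every module has approximations of both kinds.

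\subsection*{The functor category}
An additive functor $\modA\to\Ab$ is \emph{finitely presented} if it is the cokernel of a morphism between representable functors. The category $\cA$ of these functors is closed under pointwise kernels and cokernels \cite{AuslanderCoherent}, so it is abelian. It is $k$-linear and contains the forgetful functor $U\cong\Hom(A,-)$. A functor $F\colon\modA\to\modA$ is called finitely presented if $UF\in\cA$.

\subsection*{The Krull-Gabriel dimension}
For a Serre subcategory $\cS$ of $\cA$, the quotient $\cA/\cS$ is a $k$-linear abelian category and the quotient functor $q$ is $k$-linear and exact. We have $qF=0$ if and only if $F\in\cS$, and each subobject of $qF$ has the form $qG$ for a subobject $G$ of $F$ \cite[Chapter III]{Gabriel}.

Put $\cS_{-1}=0$. Let $\cS_{\beta+1}$ consist of the objects of $\cA$ whose image in $\cA/\cS_\beta$ has finite length, and take unions at limit ordinals. Then $\KG(A)$ is the least ordinal $\alpha$ with $\cS_\alpha=\cA$, or $\infty$ if there is none \cite{Geigle}.

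\subsection*{The m-dimension}
In a modular lattice $L$, write $x\sim y$ when $[x\wedge y,x\vee y]$ has finite length. This is a lattice congruence. Put $L_{-1}=L$ and $L_{\beta+1}=L_\beta/{\sim}$, and take direct limits at limit ordinals. The \emph{m-dimension} of $L$ is the least ordinal $\alpha$ for which $L_\alpha$ has only one element, or $\infty$ if there is none \cite{Prest}.

\section{Functorially finite ideal torsion pairs}

We order ideal torsion pairs by inclusion of their torsion ideals, and write $\id$ for the identity functor of $\modA$. The following dictionary is \cite[Proposition 2.4]{Schlegel}; we include the verification.

\begin{lem}\label{dict}
Subfunctors $t$ of $\id$ are in order-preserving bijection with ideal torsion pairs $(\cI,\cJ)$, by the formulas
\begin{align*}
\cI(X,M)=\{f\mid \im f\subseteq tM\},\qquad \cJ(M,Y)=\{g\mid g(tM)=0\}.
\end{align*}
\end{lem}

\begin{proof}
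For a subfunctor $t$ the formulas define an ideal torsion pair, with the sequences $0\to tM\to M\to M/tM\to0$. We recover $tM$ as the largest image of a morphism in $\cI$ with target $M$, so $t\leq t'$ if and only if $\cI\subseteq\cI'$.

Conversely, given a pair, choose a sequence $(\ast)$ for each $M$ and put $tM=\im\varphi=\ker\psi$. If $f\in\cI(X,M)$, then $\psi f=0$, so $\im f\subseteq tM$. If $\im f\subseteq tM$, then $f$ factors through $\varphi$, so $f\in\cI$. This proves the first formula, and the second is dual. For $h\colon M\to N$ we have $h\varphi\in\cI$, hence $h(tM)\subseteq tN$.
\end{proof}

In particular $tM\to M$ is a right $\cI$-approximation and $M\to M/tM$ is a left $\cJ$-approximation. The next lemma provides the right $\cJ$-approximations. Its proof adapts Auslander's construction of morphisms determined by objects \cite{AuslanderDetermined}.

\begin{lem}\label{pullback}
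Let $(\cI,\cJ)$ correspond to $t$. Suppose that there are $C\in\modA$ and $c\in C$ with
\begin{equation}\label{gen}
tM=\{h(c)\mid h\in\Hom(C,M)\}\quad\text{for all }M\in\modA.
\end{equation}
Then every module $Y$ has a right $\cJ$-approximation.
\end{lem}

\begin{proof}
A presentation $A^l\to A^p\to C\to0$ gives exact sequences $0\to\Hom(C,M)\to M^p\to M^l$, natural in $M$. Dualizing and using \eqref{Q}, we get natural exact sequences
\begin{align*}
\Hom(M,Q^l)\longrightarrow\Hom(M,Q^p)\xrightarrow{\ \pi_M\ }D\Hom(C,M)\longrightarrow0 .
\end{align*}
By Yoneda's lemma the first map is composition with some $v\colon Q^l\to Q^p$.

Let $\lambda_1,\dots,\lambda_r$ generate $DY$ over $k$; their common kernel in $Y$ is zero. Choose $u_i\colon Y\to Q^p$ such that $\pi_Y(u_i)$ is the map $h\mapsto\lambda_ih(c)$. For $g\colon M\to Y$, naturality shows that $\pi_M(u_ig)$ is the map $h\mapsto\lambda_igh(c)$. By \eqref{gen}, we therefore have $g\in\cJ$ if and only if $\pi_M(u_ig)=0$ for all $i$, that is, if and only if every $u_ig$ factors through $v$. Form the pullback
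\begin{equation*}
\begin{tikzcd}
Y'\arrow[r,"w"]\arrow[d] & Y\arrow[d,"(u_i)_i"]\\
(Q^l)^r\arrow[r,"v^r"] & (Q^p)^r.
\end{tikzcd}
\end{equation*}
Then $g\in\cJ$ if and only if $g$ factors through $w$. So $w$ is a right $\cJ$-approximation.
\end{proof}

\begin{thm}\label{ff}
For an ideal torsion pair $(\cI,\cJ)$ with functor $t$, the following are equivalent.
\begin{itemize}
\item[\rm (a)] There is a left $\cI$-approximation of $A$.
\item[\rm (b)] $\cI$ is functorially finite.
\item[\rm (c)] $t$ is finitely presented.
\item[\rm (a$'$)] There is a right $\cJ$-approximation of $Q$.
\item[\rm (b$'$)] $\cJ$ is functorially finite.
\item[\rm (c$'$)] $D(\id/t)D$ is finitely presented.
\end{itemize}
\end{thm}

\begin{proof}
Evaluation at $1$ identifies $\cI(A,M)$ with $tM$. Hence $\varphi\colon A\to C$ is a left $\cI$-approximation exactly when \eqref{gen} holds for $c=\varphi(1)$. By Yoneda's lemma, a pair $(C,c)$ satisfying \eqref{gen} amounts to an epimorphism $\Hom(C,-)\to Ut$. Its kernel is $\Hom(C/Ac,-)$, which is again representable. This proves (a)$\Leftrightarrow$(c). Lemma \ref{pullback} gives (a)$\Rightarrow$(b$'$), and (b$'$)$\Rightarrow$(a$'$) is trivial.

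Dualizing the sequences $(\ast)$ shows that $(D\cJ,D\cI)$ is an ideal torsion pair for $A^\op$, with functor $D(\id/t)D$. For this pair, what we have just proved reads (a$'$)$\Leftrightarrow$(c$'$) and (a$'$)$\Rightarrow$(b)$\Rightarrow$(a).
\end{proof}

A pair with these properties is called \emph{functorially finite}.

\section{Ideals determined by objects}

This section is not needed for Section 4. Following \cite{Schlegel}, an ideal $\cI$ is \emph{left $C$-determined} if it contains every $f\colon X\to M$ such that $gf\in\cI$ for all $g\colon M\to C$. The $\End_A(C)$-invariant submodules of $C$ are its sub-bimodules over $A$ and $\End_A(C)^\op$.

\begin{thm}\label{det}
\begin{itemize}
\item[\rm (a)] A torsion ideal is functorially finite if and only if it is left $C$-determined for some $C\in\modA$.
\item[\rm (b)] For each $C\in\modA$, the map $\cI\mapsto tC$ is a bijection from the left $C$-determined torsion ideals to the $\End_A(C)$-invariant submodules of $C$.
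\end{itemize}
\end{thm}

\begin{proof}
(b) We use the inverse map of \cite[Theorem 3.5]{Schlegel}, expressed in terms of functors. For an invariant submodule $V\subseteq C$ put
\begin{align*}
t_VM=\bigcap_{g\colon M\to C}g^{-1}(V).
\end{align*}
Then $t_V$ is a subfunctor of $\id$ with $t_VC=V$. Now let $\cI$ be any torsion ideal, with functor $t$. The submodule $tC$ is invariant and $t\leq t_{tC}$. A morphism $f\colon X\to M$ satisfies $gf\in\cI$ for all $g\colon M\to C$ exactly when $\im f\subseteq t_{tC}M$. Thus $\cI$ is left $C$-determined if and only if $t=t_{tC}$, and $V\mapsto t_V$ is the required inverse.

(a) Under \eqref{Q}, the annihilator of $tM$ in $DM$ is $\cJ(M,Q)$. Dualizing the monomorphism $M/g^{-1}(tC)\to C/tC$ shows that the annihilator of $g^{-1}(tC)$ is $\cJ(C,Q)g$. Taking annihilators is injective and turns intersections into sums. So $t=t_{tC}$ is equivalent to
\begin{equation}\label{sum}
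\cJ(M,Q)=\sum_{g\colon M\to C}\cJ(C,Q)\,g\quad\text{for all }M\in\modA.
\end{equation}
If there is a right $\cJ$-approximation $C\to Q$, then \eqref{sum} holds. Conversely, if \eqref{sum} holds and $\psi_1,\dots,\psi_r$ generate $\cJ(C,Q)$ over $k$, then $(\psi_1,\dots,\psi_r)\colon C^r\to Q$ is a right $\cJ$-approximation. Now apply Theorem \ref{ff}.
\end{proof}

\section{Comparison of the two dimensions}

Let $\mathcal{C}$ be a $k$-linear abelian category. An \emph{$A$-object} of $\mathcal{C}$ is an object $X$ together with a $k$-algebra homomorphism $A\to\End_{\mathcal{C}}(X)$. For $a\in A$ and a subobject $Z\subseteq X$, let $aZ$ be the image of $Z$ under $a$. We call $Z$ \emph{stable} if $aZ\subseteq Z$ for all $a\in A$. The stable subobjects form a sublattice $\Sub_A(X)$ of the modular lattice of all subobjects. If $Z\subseteq Z'$ are stable, then $Z'/Z$ is an $A$-object and $\Sub_A(Z'/Z)$ is isomorphic to the interval $[Z,Z']$ of $\Sub_A(X)$.

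Fix generators $a_1,\dots,a_n$ of $A$ as a $k$-module. Since $1$ and all products $aa_i$ are $k$-linear combinations of these generators,
\begin{align*}
AZ=a_1Z+\dots+a_nZ
\end{align*}
is the smallest stable subobject containing $Z$ (compare \cite[Lemma 6.6]{Schlegel}).

The following lemma is the categorical counterpart of the theorem of Formanek and Jategaonkar \cite{FJ}. Maximal subobjects need not exist in $\mathcal{C}$, so we find a simple subobject by minimizing an integer.

\begin{lem}\label{length}
An $A$-object $X$ has finite length in $\mathcal{C}$ if and only if the lattice $\Sub_A(X)$ has finite length.
\end{lem}

\begin{proof}
The forward implication is clear. For the converse, pass to the factors of a maximal chain in $\Sub_A(X)$. We may thus assume that $X\neq0$ and that $0$ and $X$ are its only stable subobjects. Then $AZ=X$ for each non-zero subobject $Z$. Let $m$ be minimal such that
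\begin{align*}
a_1Z+\dots+a_mZ=X\quad\text{for every non-zero subobject }Z\subseteq X.
\end{align*}
We have $1\leq m\leq n$. By minimality there is a subobject $S\neq0$ for which $W=a_1S+\dots+a_{m-1}S$ differs from $X$. Consider the morphism
\begin{align*}
f\colon S\xrightarrow{\ a_m\ }X\longrightarrow X/W .
\end{align*}
Every non-zero $Z\subseteq S$ satisfies $W+a_mZ=X$, so $f(Z)=X/W\neq0$. In particular $\ker f$ cannot be non-zero. Hence $f$ is a monomorphism, and $f(Z)=f(S)$ forces $Z=S$. Thus $S$ is simple. As $X=a_1S+\dots+a_mS$ is a quotient of $S^m$, it has finite length.
\end{proof}

The forgetful functor $U$ is an $A$-object of $\cA$, where $a\in A$ acts on each module by multiplication. Its stable subobjects are precisely the finitely presented subfunctors of $\id$. By Lemma \ref{dict} and Theorem \ref{ff}, the lattice of functorially finite ideal torsion pairs is therefore isomorphic to
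\begin{align*}
L=\Sub_A(U),
\end{align*}
and the \emph{torsion dimension} $\TD(A)$ is the m-dimension of $L$. The induction below is the usual comparison of m-dimension and Krull-Gabriel dimension (see \cite[Proposition 7.2]{Krause}), carried out for stable subobjects.

\begin{thm}\label{main}
For every Artin algebra $A$ we have $\TD(A)=\KG(A)$.
\end{thm}

\begin{proof}
We show by induction on $\alpha\geq-1$ that, for all $s,t\in L$,
\begin{equation}\label{claim}
s\text{ and }t\text{ have the same image in }L_\alpha\iff(s+t)/(s\cap t)\in\cS_\alpha .
\end{equation}
This is clear for $\alpha=-1$. At a limit ordinal, each side holds exactly when it holds at some earlier stage.

Assume \eqref{claim} for $\beta$, and let $q\colon\cA\to\cA/\cS_\beta$ be the quotient functor. Since $q$ is exact and $k$-linear, $qU$ is an $A$-object and $t\mapsto qt$ is a lattice homomorphism $L\to\Sub_A(qU)$. It is surjective. Indeed, a stable subobject of $qU$ has the form $qF$ for some subobject $F\subseteq U$, and then $AF\in L$ and $q(AF)=A(qF)=qF$. Moreover, $qs=qt$ if and only if $(s+t)/(s\cap t)\in\cS_\beta$. So by the induction hypothesis, $q$ induces a lattice isomorphism
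\begin{align*}
L_\beta\cong\Sub_A(qU).
\end{align*}
Consequently $s$ and $t$ have the same image in $L_{\beta+1}$ if and only if the interval $[q(s\cap t),q(s+t)]$ of $\Sub_A(qU)$ has finite length. By Lemma \ref{length}, this happens if and only if the object $q\big((s+t)/(s\cap t)\big)$ has finite length, that is, $(s+t)/(s\cap t)\in\cS_{\beta+1}$. This proves \eqref{claim}.

Taking $s=0$ and $t=U$, we see that $L_\alpha$ has only one element if and only if $U\in\cS_\alpha$. An epimorphism $A^r\to M$ embeds $\Hom(M,-)$ in $U^r$, so every object of $\cA$ is a subquotient of a finite power of $U$. Hence $U\in\cS_\alpha$ if and only if $\cS_\alpha=\cA$.
\end{proof}

Known results on $\KG(A)$ now apply to $\TD(A)$ without change.

\begin{coro}\label{hered}
Let $A$ be a hereditary Artin algebra. Then $\TD(A)=0$ if $A$ is representation finite, $\TD(A)=2$ if $A$ is tame, and $\TD(A)=\infty$ if $A$ is wild.
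\end{coro}

\begin{proof}
An Artin algebra has Krull-Gabriel dimension $0$ exactly when it is representation finite \cite{AuslanderFunctorial}. A hereditary Artin algebra has Krull-Gabriel dimension $2$ if it is tame and $\infty$ if it is wild (\cite{Geigle}; for the wild case see also \cite{Baer}). Apply Theorem \ref{main}.
\end{proof}

In \cite[Proposition 6.9]{Schlegel} the bound $\TD(A)\geq2$ is obtained when the torsion class generated by some module is not functorially finite. It holds under the weakest possible hypothesis.

\begin{coro}
Every representation infinite Artin algebra $A$ has $\TD(A)\geq2$.
\end{coro}

\begin{proof}
We have $\KG(A)\neq0$ by \cite{AuslanderFunctorial}, and no Artin algebra has Krull-Gabriel dimension $1$ \cite{Herzog}. Apply Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AuslanderCoherent} M. Auslander, \emph{Coherent functors}, Proc. Conf. Categorical Algebra (La Jolla, 1965), Springer, 1966, 189--231.

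\bibitem{AuslanderDetermined} M. Auslander, \emph{Functors and morphisms determined by objects}, Representation theory of algebras (Philadelphia, 1976), Lecture Notes in Pure Appl. Math. 37, Dekker, 1978, 1--244.

\bibitem{AuslanderFunctorial} M. Auslander, \emph{A functorial approach to representation theory}, Representations of algebras (Puebla, 1980), Lecture Notes in Math. 944, Springer, 1982, 105--179.

\bibitem{Baer} D. Baer, \emph{Homological properties of wild hereditary Artin algebras}, Representation theory I (Ottawa, 1984), Lecture Notes in Math. 1177, Springer, 1986, 1--12.

\bibitem{FLP} J. W. Fisher, C. Lanski and J. K. Park, \emph{Gabriel dimension of finite normalizing extensions}, Comm. Algebra 8 (1980), 1493--1503.

\bibitem{FJ} E. Formanek and A. V. Jategaonkar, \emph{Subrings of Noetherian rings}, Proc. Amer. Math. Soc. 46 (1974), 181--186.

\bibitem{Gabriel} P. Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France 90 (1962), 323--448.

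\bibitem{Geigle} W. Geigle, \emph{The Krull-Gabriel dimension of the representation theory of a tame hereditary Artin algebra and applications to the structure of exact sequences}, Manuscripta Math. 54 (1985), 83--106.

\bibitem{Herzog} I. Herzog, \emph{The endomorphism ring of a localized coherent functor}, J. Algebra 191 (1997), 416--426.

\bibitem{Krause} H. Krause, \emph{The spectrum of a module category}, Mem. Amer. Math. Soc. 149 (2001), no. 707.

\bibitem{Lemonnier} B. Lemonnier, \emph{Dimension de Krull et cod\'eviation. Application au th\'eor\`eme d'Eakin}, Comm. Algebra 6 (1978), 1647--1665.

\bibitem{Prest} M. Prest, \emph{Model theory and modules}, London Math. Soc. Lecture Note Ser. 130, Cambridge University Press, 1988.

\bibitem{Schlegel} K. Schlegel, \emph{Ideal torsion pairs for Artin algebras}, arXiv:2405.19023.

\bibitem{Smalo} S. O. Smal{\o}, \emph{Torsion theories and tilting modules}, Bull. London Math. Soc. 16 (1984), 518--522.

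\bibitem{Zhu} H. Y. Zhu, X. H. Fu, I. Herzog and K. Schlegel, \emph{$0$-dimensional ideal approximation theory}, arXiv:2502.04665.

\end{thebibliography}

\end{document}
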